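\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\dF{\mathtt{F}}
\newcommand\dG{\mathtt{G}}
\newcommand\Words{\mathtt{A}^*}
\newcommand\Reals{\mathbb{R}}
\newcommand\Vect{\mathsf{Vec}}
\newcommand\VectFin{\mathsf{Vec}_{\mathsf{fin}}}
\newcommand\Glue{\mathtt{Glue}}
\newcommand\GlueFin{\mathtt{Glue}_{\mathsf{fin}}}
\newcommand\GlueTame{\mathtt{Glue}_{\mathsf{tame}}}
\newcommand\Init{\mathtt{init}(L)}
\newcommand\Final{\mathtt{final}(L)}
\newcommand\Min{\mathtt{min}(L)}
\newcommand\reach{\mathtt{reach}}
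\newcommand\obs{\mathtt{obs}}
\newcommand\runin[1]{\smallskip\noindent\textbf{#1}}

\title{Charts in the Category of Glued Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof that the hybrid set-vector automata
of Colcombet and Petri\c{s}an can be minimized, in the general setting
of gluings over a category. Their main theorem, that finite gluings
form a well-behaved subcategory, turns out to be false as printed. We
prove it at exactly those objects where it holds, and these include
all the objects that minimization requires.
\end{abstract}

\section{Introduction}

In this paper we revisit the minimization of \emph{hybrid set-vector
automata}, a model due to Colcombet and Petri\c{s}an~\cite{CP} in
which the configurations form finitely many vector spaces glued along
subspaces. Their treatment follows the categorical tradition of Arbib
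and Manes~\cite{AM}. From a category $\cC$ and a subcategory $\cS$ of
`finite' objects, they build a category $\Glue(\cC)$ of gluings and a
subcategory $\GlueFin(\cS)$ of finite gluings. Their main
theorem~\cite[Section~4.2]{CP} states that if $\cS$ is
\emph{well-behaved} in $\cC$, then so is $\GlueFin(\cS)$ in
$\Glue(\cC)$. Being well-behaved consists of four conditions: closure
under quotients, under intersections and under preimages, and the
absence of infinite descending chains. Minimal hybrid automata are
obtained as a corollary.

The proof is only outlined in~\cite{CP}, and we know of no later one.
It works with the diagrams that present the gluings. To exclude
descending chains, it merges infinitely many diagrams into one, proves
a homogeneity property of the result, and applies K\"onig's lemma.

Our proof uses diagrams only to establish an intrinsic description of
gluings. We regard a gluing as a presheaf, an option mentioned but not
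pursued in~\cite{CP}, and call its representable subpresheaves
\emph{charts}. One formula, equation~\eqref{eq:zigzag} below, computes
the intersection of two charts. After that, subobjects are plain
unions of charts, and the four conditions are checked one chart at a
time. The chain condition becomes a few lines of Noetherian induction.

We must say at once that we do not prove the theorem in its printed
form, because \emph{that form is false}, already for real vector
spaces. Two planes glued along infinitely many lines violate closure
under both quotients and intersections. We have not seen this noted
before. What we prove is every true instance of the statement. Call a
gluing \emph{tame} if any two of its charts from $\cS$ meet in a
finite union of such charts. The conditions on preimages and on chains
hold at all gluings, and each of the other two holds at a gluing if
and only if it is tame (Theorem~\ref{thm:main}). So the theorem is
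correct once its ambient category is restricted to tame gluings, with
no new hypothesis on $\cC$ or $\cS$ and no change to the finite
gluings. The minimization corollary of~\cite{CP} needs no correction,
and we prove it in full (Corollary~\ref{cor:min}).

The idea of arguing with charts is borrowed from algebraic geometry.
Our compact and tame objects imitate Grothendieck's quasi-compact and
quasi-separated schemes~\cite{EGA}, and the counterexample imitates
the usual scheme that is not quasi-separated. The induction is the
classical one for Noetherian spaces. Its order-theoretic content is a
special case of the well-foundedness of the multiset order~\cite{DM}.
None of these results, and no result of~\cite{CP}, is used without
proof.

Section~\ref{sec:informal} presents the ideas on an example.
Section~\ref{sec:automata} recalls how the four conditions lead to
minimal automata. The new proof occupies Section~\ref{sec:gluing}, and
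Section~\ref{sec:conclusion} discusses related work and our choice of
correction.

\section{The gluing of two planes along lines}
\label{sec:informal}

This section is informal. Its claims are made precise and proved in
Section~\ref{sec:gluing}.

\runin{Charts.}
A gluing of vector spaces is assembled from pieces, each of which is a
vector space. A chart is a subspace of one of the pieces. A linear map
into a gluing has to choose a piece, so a chart cannot be covered by
smaller charts, however many we use. In particular, the union of all
the lines of a plane is a proper subobject of that plane.

\runin{Leading example.}
Let $\ell_n\subseteq\Reals^2$ be the line spanned by $(1,n)$. Take two
copies $U$ and $V$ of $\Reals^2$ and identify their copies of $\ell_n$
for every $n\in\mathbb N$. No two vectors of the same plane get
identified, so the result is a legitimate gluing $G$. It is the union
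of two charts, which overlap in infinitely many lines.

\runin{What goes wrong?}
A finite gluing must have finitely many pieces, and also finitely
described overlaps. The gluing $G$ has the first property but not the
second. Yet it is a quotient of the disjoint union of $U$ and $V$,
which is a finite gluing. Moreover, $U$ and $V$ are finite subobjects
of $G$ whose intersection is not finite.

\runin{Why minimization survives.}
Minimization does not take arbitrary quotients. It merges two
configurations when they give the same output on every word. For real
outputs this is a system of linear equations, so after merging, two
pieces overlap in a single subspace. When the outputs range over a
finite gluing, each word allows a finite union of subspaces, and the
chain condition shows that finitely many words suffice. Thus objects
like $G$ never arise.

\section{Automata and well-behaved subcategories}
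\label{sec:automata}

The notions and results of this section are those
of~\cite[Section~3]{CP}. We state the hypotheses one object at a time,
and include the short proofs.

\subsection{Factorizations}

Let $\cC$ be a locally small category with a (strong epi, mono)
factorization system, and let $\cS$ be a subcategory. Subcategories
are always taken full and closed under isomorphism. An
\emph{$\cS$-subobject} is a subobject with domain in $\cS$.

\begin{definition}[well-behaved]
The subcategory $\cS$ is \emph{well-behaved at} an object $Y$ of $\cC$
if the following hold.
\begin{itemize}
\item[(W1)] The image of any arrow $T\to Y$ with $T$ in $\cS$ is an
  $\cS$-subobject.
\item[(W2)] Any nonempty set of $\cS$-subobjects of $Y$ has an
  intersection, and it is an $\cS$-subobject.
\item[(W3)] If $Y$ is in $\cS$, any $\cS$-subobject of $Y$ pulls back
  along any arrow $T\to Y$ of $\cS$ to an $\cS$-subobject of $T$.
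\item[(W4)] $Y$ has no infinite strictly descending chain of
  $\cS$-subobjects.
\end{itemize}
It is \emph{well-behaved} if it is well-behaved at every object.
\end{definition}

Condition (W1) at all objects says that $\cS$ is closed under strong
quotients, so this is the notion of~\cite{CP}. An arrow $e\colon X\to
T$ with $T$ in $\cS$ is \emph{$\cS$-extremal} if it factors through no
proper $\cS$-subobject of $T$.

\begin{lemma}\label{lem:through}
Let $\cS$ be well-behaved at $Y$ and at every object of $\cS$.
\begin{itemize}
\item[(a)] An arrow $X\to Y$ that factors through an object of $\cS$
  can be written $me$, with $e$ an $\cS$-extremal arrow and $m$ an
  $\cS$-subobject of $Y$.
\item[(b)] Let $e\colon X\to T$ be $\cS$-extremal and $g\colon T\to
  Y$. If $ge$ factors through an $\cS$-subobject $m$ of $Y$, then so
  does $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The arrow factors through an $\cS$-subobject by (W1), hence
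through a minimal one by (W4). Minimality makes the first factor
$\cS$-extremal.

(b) Intersect $m$ with the image of $g$ and pull the result back to
$T$. By (W1), (W2) and (W3), this gives an $\cS$-subobject of $T$.
Since $e$ factors through it, it is all of $T$.
\end{proof}

As $m$ is a monomorphism, (b) is the unique diagonal property. It
implies that the factorization in (a) is unique up to isomorphism and,
taking $Y$ in $\cS$, that $\cS$-extremal arrows compose. For
well-behaved $\cS$, this is the \emph{factorization system through
$\cS$} of~\cite{CP}.

\subsection{Minimal automata}

Fix an alphabet $\mathtt A$, an input object $I$ and an output object
$F$. An \emph{automaton} is an object $Q$ with arrows $i\colon I\to
Q$, $f\colon Q\to F$ and $\delta_a\colon Q\to Q$ for $a\in\mathtt A$.
It is an \emph{$\cS$-automaton} if $Q$ is in $\cS$. It accepts the
\emph{language} $L(w)=f\delta_w i$, where $\delta_{a_1\dots
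a_n}=\delta_{a_n}\cdots\delta_{a_1}$. Morphisms of automata are the
arrows that commute with $i$, $f$ and all $\delta_a$.

Suppose that the copower $\Words\cdot I$ and the power $F^{\Words}$
exist, with injections $\iota_w$ and projections $\pi_w$. They carry
two automata for $L$:
\begin{align*}
\Init&: & i&=\iota_\varepsilon, & \delta_a\iota_w&=\iota_{wa},
  & f\iota_w&=L(w),\\
\Final&: & \pi_w i&=L(w), & \pi_w\delta_a&=\pi_{aw},
  & f&=\pi_\varepsilon.
\end{align*}
Every automaton $\cA$ for $L$ has unique morphisms
$\Init\to\cA\to\Final$, whose components are $\delta_w i$ and
$f\delta_w$ respectively.

\begin{definition}[minimal automaton]
The \emph{minimal automaton} $\Min$ is the middle term of a
factorization of $\Init\to\Final$ into two morphisms of automata, the
first $\cS$-extremal and the second an $\cS$-subobject. Factorizing
$\Init\to\cA$ and $\cA\to\Final$ in the same way defines $\reach(\cA)$
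and $\obs(\cA)$.
\end{definition}

\begin{lemma}\label{lem:min}
Let $\cS$ be well-behaved at $F^{\Words}$ and at every object of
$\cS$. If an $\cS$-automaton $\cA$ accepts $L$, then these automata
exist and
\[
\Min\cong\obs(\reach(\cA))\cong\reach(\obs(\cA)).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:through}(a) writes each of the three morphisms $Q\to
Q'$ as $me$, with some middle object $T$. Since
$\delta'_ame=me\delta_a$, part (b) shows that $\delta'_a$ restricts to
$T$. With initial arrow $ei$ and final arrow $f'm$, this makes $T$ an
automaton and $e,m$ morphisms. Finally, both $\cS$-extremal arrows and
monomorphisms compose, so
\begin{gather*}
\Init\to\reach(\cA)\to\obs(\reach(\cA))\rightarrowtail\Final,\\
\Init\to\reach(\obs(\cA))\rightarrowtail\obs(\cA)\rightarrowtail\Final
\end{gather*}
both give the unique factorization of $\Init\to\Final$.
\end{proof}

In particular, $\Min$ is a quotient of a subautomaton of every
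$\cS$-automaton for~$L$.

\section{Gluings as unions of charts}
\label{sec:gluing}

From now on, $\cC$ is a locally small category with pullbacks and a
(strong epi, mono) factorization system, and $\cS$ is a well-behaved
subcategory. These are the hypotheses of~\cite{CP}, except that we do
not need arbitrary intersections in $\cC$. They hold for
$(\Vect,\VectFin)$ over any field, by considering dimensions.

\subsection{The charts of a gluing}

\runin{From diagrams to presheaves.}
A small diagram $\dF\colon\cD\to\cC$ defines the presheaf
$\widehat\dF=\operatorname{colim}_d\cC(-,\dF d)$. Thus
$\widehat\dF(Z)$ consists of the arrows $g\colon Z\to\dF d$, modulo
the least equivalence that identifies $g$ with $\dF u\circ g$ for each
$u\colon d\to d'$. In~\cite{CP}, a morphism from $\dF$ to $\dG$ is a
compatible family of elements of the sets $\widehat\dG(\dF d)$. By the
Yoneda lemma, this is a natural transformation
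$\widehat\dF\to\widehat\dG$. The following is therefore their
definition, up to equivalence of categories.

\begin{definition}[gluing]
A \emph{gluing} is a presheaf isomorphic to some $\widehat\dF$, where
$\dF$ has a cocone in $\cC$ made of monomorphisms. It is \emph{finite}
if such an $\dF$ can be chosen finite and with values in $\cS$. The
corresponding full subcategories of presheaves are $\Glue(\cC)$ and
$\GlueFin(\cS)$.
\end{definition}

We identify each object of $\cC$ with the presheaf it represents,
which is a gluing. Testing on these objects shows that the
monomorphisms of $\Glue(\cC)$ are the pointwise injective maps. Unions,
intersections and preimages of subpresheaves are taken pointwise. If
a pointwise limit or colimit of gluings is a gluing, then it is also
the limit or colimit in $\Glue(\cC)$, by fullness.

\begin{definition}[charts]
A \emph{chart} of a presheaf is a representable subpresheaf. It is an
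\emph{$\cS$-chart} if it is represented by an object of $\cS$. A
\emph{region} is the union of a set of charts, possibly empty. A
region is \emph{compact} if it is a finite union of $\cS$-charts. A
presheaf is \emph{tame} if any two of its $\cS$-charts have a compact
intersection.
\end{definition}

We use two immediate consequences of the Yoneda lemma.
\begin{itemize}
\item[(Y1)] If a map from an object $Z$ of $\cC$ lands in a union of
  subpresheaves, then it lands in one of them, since it is determined
  by the image of $\mathit{id}_Z$. In particular, a chart contained in
  a union is contained in one of its terms.
\item[(Y2)] The charts inside a given chart are its subobjects in
  $\cC$. Their binary intersections, and their preimages along arrows
  of $\cC$, are pullbacks in $\cC$, and hence are charts. By (W2) and
  (W3), the same holds for $\cS$-charts and arrows of $\cS$.
\end{itemize}

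\begin{lemma}\label{lem:charts}
A presheaf $P$ is a gluing if and only if
\begin{itemize}
\item[(i)] it is the union of a set of charts $U_i$,
\item[(ii)] any two of its charts meet in a region, and
\item[(iii)] some map $p$ from $P$ to an object of $\cC$ is injective
  on each chart.
\end{itemize}
It suffices to check (ii) and (iii) on the charts $U_i$. A gluing is
finite if and only if it is compact and tame.
\end{lemma}

\begin{proof}
Assume the conditions for the $U_i$, and write $U_i\cap U_j$ as a
union of charts $W_{ijk}$. The diagram made of the inclusions
$U_i\supseteq W_{ijk}\subseteq U_j$ has colimit $P$, because a union
of sets is their disjoint union with the pairwise intersections
identified. The restrictions of $p$ form a cocone of monomorphisms. If
$P$ is compact and tame, finitely many $\cS$-charts $U_i$ and
$W_{ijk}$ suffice.

Conversely, let $P=\widehat\dF$, and let $p$ be induced by the cocone
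of monomorphisms. Each map $\dF d\to P$ is injective, since its
composite with $p$ is. The images are charts $U_d$ that cover $P$.
This gives (i) and, by (Y1), also (iii). Note that an arrow $d\to d'$
of $\cD$ gives $U_d\subseteq U_{d'}$.

Let $V$ and $V'$ be charts, and choose $U_d\supseteq V$ and
$U_{d'}\supseteq V'$ by (Y1). Two representatives of an element of
$\widehat\dF(Z)$ are linked by a zigzag of representatives, so
\begin{equation}\label{eq:zigzag}
V\cap V'=\bigcup\ \bigl(V\cap U_{d_0}\cap\dots\cap U_{d_n}\cap V'\bigr),
\end{equation}
where the union ranges over the zigzags $d=d_0,\dots,d_n=d'$ in $\cD$.
In the list $V,U_{d_0},\dots,U_{d_n},V'$, any two neighbours are
comparable for inclusion. Intersect the list from left to right. Each
step takes place inside the larger of two neighbours, so by (Y2) it
yields a chart. This proves (ii).

Suppose that $\dF$ is finite with values in $\cS$. Then $P$ is
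compact, and \eqref{eq:zigzag} has finitely many distinct terms. If
$V$ and $V'$ are $\cS$-charts, so are these terms, again by (Y2).
Hence $P$ is tame.
\end{proof}

Conditions (ii) and (iii) and tameness pass to subpresheaves.
Therefore \emph{the subobjects of a gluing are its regions, and the
finite subobjects of a tame gluing are its compact regions}. Both
families are closed under binary intersection, by distributivity.
Every object of $\cC$ is tame, by (Y2).

\subsection{Images, preimages and descending chains}

\begin{lemma}\label{lem:images}
Let $f\colon P\to Q$ be a map of gluings, and let $A\subseteq P$ and
$B\subseteq Q$ be regions.
\begin{itemize}
\item[(a)] There is a least region $f[A]$ into which $f$ maps $A$. If
  $A$ is a chart, an $\cS$-chart or compact, then so is $f[A]$.
\item[(b)] $A\cap f^{-1}B$ is a region. It is compact if $A$ and $B$
  are compact and $Q$ is tame.
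\item[(c)] $P\to f[P]\subseteq Q$ is a (strong epi, mono)
  factorization in $\Glue(\cC)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (Y1), $f$ maps a chart $U$ into some chart $V$. Factor this
arrow of $\cC$ as $U\twoheadrightarrow f[U]\subseteq V$. If $f$ maps
$U$ into a region $R$, then by (Y1) it maps $U$ into a chart $W$ of
the region $R\cap V$. The diagonal property in $\cC$ gives
$f[U]\subseteq W\subseteq R$, so $f[U]$ is least. By (W1), it is an
$\cS$-chart if $U$ is. For a union of charts $A=\bigcup U_i$, take
$f[A]=\bigcup f[U_i]$.

(b) By distributivity we may assume that $A$ and $B$ are charts, or
$\cS$-charts for the second claim. Then $A\cap f^{-1}B$ is the
preimage of the region $f[A]\cap B$ along the arrow $A\to f[A]$ of
$\cC$. In the second case, this region is compact and this arrow is in
$\cS$. Both claims follow from (Y2).

(c) Let $e\colon P\to f[P]$ be the first factor. If a composite $ge$
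lands in a region $R$, then $e$ lands in the region $g^{-1}R$, which
must be all of $f[P]$. So $g$ lands in $R$, which is the diagonal
property. To see that $e$ is an epimorphism, let $ge=he$. This map
sends any chart $U$ into some chart $W$, so the regions $g^{-1}W$ and
$h^{-1}W$ contain $f[U]$. Thus $g$ and $h$ restrict to arrows $f[U]\to
W$ of $\cC$, and these are equal since $U\to f[U]$ is an epimorphism
of $\cC$. The charts $f[U]$ cover $f[P]$, so $g=h$.
\end{proof}

\begin{lemma}\label{lem:noether}
In a tame gluing, every descending chain of compact regions
stabilises. Any nonempty family of compact regions has a compact
intersection.
\end{lemma}

\begin{proof}
Call a compact region \emph{Noetherian} if all descending chains of
compact regions inside it stabilise. A finite union of Noetherian
regions $A_i$ is Noetherian, because a chain $(B_n)_n$ in it
stabilises once all the chains $(B_n\cap A_i)_n$ do. So it suffices to
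treat $\cS$-charts. If some $\cS$-chart is not Noetherian, (W4)
provides a minimal such chart $U$. Take an infinite strictly
descending chain in $U$. Its second term is a finite union of
$\cS$-charts strictly smaller than $U$, hence is Noetherian. This is a
contradiction.

For the second claim, choose a minimal region among the finite
intersections of members of the family. It is contained in every
member.
\end{proof}

Let $\GlueTame(\cC)$ be the full subcategory of tame gluings.

\begin{theorem}\label{thm:main}
The category $\Glue(\cC)$ has a (strong epi, mono) factorization
system, and for its subcategory $\GlueFin(\cS)$:
\begin{enumerate}
\item (W3) and (W4) hold at every gluing;
\item each of (W1) and (W2) holds at a gluing $P$ if and only if $P$
  is tame.
\end{enumerate}
Consequently, $\GlueFin(\cS)$ is a well-behaved subcategory of
$\GlueTame(\cC)$. It is well-behaved in $\Glue(\cC)$ if and only if
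all gluings are tame.
\end{theorem}

\begin{proof}
The factorization system is Lemma~\ref{lem:images}(c). Finite gluings
are compact and tame, so (W3) is Lemma~\ref{lem:images}(b), and (W4)
is Lemma~\ref{lem:noether} applied inside the first term of the chain.
If $P$ is tame, (W1) is Lemma~\ref{lem:images}(a) and (W2) is
Lemma~\ref{lem:noether}.

Conversely, let $U$ and $V$ be $\cS$-charts of $P$. They are finite
subobjects whose intersection is the region $U\cap V$, so (W2) at $P$
makes this region compact. Their disjoint union $U+V$ is a finite
gluing, with cocone given by $p$, and its image in $P$ is $U\cup V$.
So (W1) at $P$ makes $U\cup V$ finite, hence tame, and again $U\cap V$
is compact.

Finally, $\GlueTame(\cC)$ contains $\cC$ and $\GlueFin(\cS)$ and is
closed under subobjects. Its monomorphisms, images, intersections and
preimages are therefore those of $\Glue(\cC)$.
\end{proof}

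All gluings are tame when each object of $\cS$ has finitely many
subobjects, all in $\cS$. So the statement printed in~\cite{CP} holds
for finite sets, and for finite-dimensional spaces over a finite
field. The leading example refutes it over $\Reals$, and in the same
way over any infinite field.

\begin{example}\label{ex:planes}
Consider the diagram made of two copies of $\Reals^2$, the lines
$\ell_n$ for $n\in\mathbb N$, and the inclusions of each line into
both copies. It has a cocone of monomorphisms into $\Reals^2$, so it
defines an object $G$ of $\Glue(\Vect)$. Let $U$ and $V$ be the charts
given by the two planes. Every zigzag between the planes visits a
line, so \eqref{eq:zigzag} gives $U\cap V=\bigcup_n\ell_n$. By (Y1), a
finite union of charts of $U\cap V$ lies within finitely many of these
lines, and contains none of the others. So $G$ is not tame, and both
(W1) and (W2) fail at $G$. Explicitly, $U+V\to G$ is a strong
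epimorphism from a finite gluing to one that is not finite, and the
finite subobjects $U$ and $V$ have an intersection that is not finite.
\end{example}

\subsection{Minimization of hybrid automata}

It remains to see that the final automaton is tame.

\begin{lemma}\label{lem:powers}
Assume that $\cC$ has products. If $I$ and $F$ are gluings, so are the
presheaves $\Words\cdot I$ and $F^{\Words}$. If $F$ is tame, so is
$F^{\Words}$.
\end{lemma}

\begin{proof}
For the copower, take disjoint copies of a diagram for $I$, all with
the same cocone. For the power, call \emph{box} a product $\prod_w
V_w$ of charts of $F$. Boxes are charts, and a product of regions is
the union of a set of boxes. So $F^{\Words}$ is covered by a set of
boxes, and any two boxes meet in a region. If $p$ is the map given by
(iii) for $F$, then $p^{\Words}$ is injective on each box. Hence
$F^{\Words}$ is a gluing by Lemma~\ref{lem:charts}.

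Let $F$ be tame, and let $U$ and $V$ be $\cS$-charts of $F^{\Words}$.
The $\cS$-charts $V_w=\pi_w[V]$ form a box $B\supseteq V$. Then
\[
U\cap B=\bigcap_w\,\bigl(U\cap\pi_w^{-1}V_w\bigr)
\]
is compact, by Lemma~\ref{lem:images}(b) and by
Lemma~\ref{lem:noether} applied in $U$. So $U\cap V=(U\cap B)\cap V$
is the intersection of two compact regions of the chart $B$. Charts
are tame, so it is compact.
\end{proof}

\begin{corollary}\label{cor:min}
Assume that $\cC$ has products, and let the input object $I$ be any
gluing and the output object $F$ any tame gluing. Every
$\Glue(\cC)$-language $L$ accepted by a $\GlueFin(\cS)$-automaton
$\cA$ has a minimal $\GlueFin(\cS)$-automaton, and
\[
\Min\cong\obs(\reach(\cA))\cong\reach(\obs(\cA)).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:powers} and Theorem~\ref{thm:main}, the hypotheses
of Lemma~\ref{lem:min} hold for $\GlueFin(\cS)$ in $\Glue(\cC)$.
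\end{proof}

In~\cite[Section~3.2]{CP}, the objects $I$ and $F$ are assumed to lie
in the subcategory, that is, to be finite gluings. Finite gluings and
vector spaces are tame. Taking $(\cC,\cS)=(\Vect,\VectFin)$, we thus
recover both assertions of their corollary: a minimal
$\GlueFin(\VectFin)$-automaton exists for every language accepted by a
$\GlueFin(\VectFin)$-automaton, and in particular for every
$\Vect$-language accepted by a $\VectFin$-automaton.

The hypothesis on $F$ cannot be weakened. Suppose that $\cS$-charts
$U$ and $V$ of $F$ have a non-compact intersection. Let $I=U+V$, and
let $L(w)$ be the canonical map $I\to F$ for every $w$. This language
is accepted with state object $I$ and identity transitions. Any
subautomaton of $\Final$ contains the diagonal copy of $U\cup V$, so
it is not tame, and hence not finite. Thus $\Min$ does not exist.

\section{Conclusion}
\label{sec:conclusion}

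Describing gluings by their charts reduces their theory to
equation~\eqref{eq:zigzag}, the Yoneda lemma and Noetherian induction.
It also separates the two kinds of finiteness in a finite diagram.
Compactness passes to quotients, while tameness passes to subobjects
and powers.

Apart from~\cite{CP}, the closest work we know is that of Bell and
Smertnig~\cite{BS21}. They use the Noetherian topology on a
finite-dimensional space whose closed sets are the finite unions of
subspaces, and define the \emph{linear hull} of a weighted automaton
as the closure of its reachable vectors. Over an infinite field, these
closed sets are our compact regions inside a single chart, and the
linear hull is the state object of $\reach(\cA)$. They later showed
how to compute it over number fields~\cite{BS23}, and Benalioua, Lhote
and Reynier~\cite{BLR} used it to minimize cost register automata.
These arguments take place inside one vector space, where tameness is
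automatic, and they do not address the theorem on general gluings.
Bianchini and Puppis~\cite{BP} develop categorical minimization for
the related model of streaming transducers.

One may ask why we restrict the ambient category rather than enlarge
the class of finite gluings. Admitting all compact gluings would
restore closure under quotients, by Lemma~\ref{lem:images}. However,
the two planes of Example~\ref{ex:planes} would still violate closure
under intersections, and state spaces would no longer have finite
descriptions. Restricting to tame gluings leaves the hybrid automata
as they were, and by Theorem~\ref{thm:main} it removes only the
objects at which the statement fails.

\end{document}
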